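# A short proof of the Burgers limit for weakly asymmetric exclusion with long jumps and extended reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhao proved that the stationary density fluctuations of a weakly asymmetric exclusion process with long jumps and infinitely extended reservoirs converge to the Ornstein–Uhlenbeck process or to the stochastic Burgers equation, with Dirichlet boundary conditions. We give a short proof of the full theorem. One elementary estimate for quadratic functions handles the long jumps, the boundary and the Boltzmann–Gibbs principle together. The proof needs no multiscale analysis, spectral gap or cutoff of the jumps, and it treats both regimes at once. It also applies to general jump kernels and to a larger space of test functions.

## 1. Setting and results

### The model

Let $\Lambda=\{1,\dots,n-1\}$. Extend each configuration $\eta\in\{0,1\}^\Lambda$ to $\mathbb Z$ by setting $\eta_x=\frac12$ for $x\notin\Lambda$. Put
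$$\xi_x=\eta_x-\tfrac12,\qquad c_{xy}=\mathbf 1_\Lambda(x)+\mathbf 1_\Lambda(y).$$
Thus $\xi$ vanishes in the reservoirs. If both $x$ and $y$ lie in $\Lambda$, let $\eta^{xy}$ be $\eta$ with these two sites exchanged. If exactly one lies in $\Lambda$, let $\eta^{xy}$ be $\eta$ with that site flipped. Otherwise let $\eta^{xy}=\eta$.

Let $s$ and $q_n$ be nonnegative summable functions on $\{1,2,\dots\}$, and set $q_n(k)=0$ for $k<0$. The generator is
$$Lf(\eta)=\sum_{x\ne y\in\mathbb Z}\big[n^2c_{xy}\,s(|y-x|)+q_n(y-x)\big]\,\eta_x(1-\eta_y)\,\big[f(\eta^{xy})-f(\eta)\big].\tag{1}$$
The terms containing $s$ exchange two bulk sites at distance $k$ at rate $2n^2s(k)$, and let each reservoir site flip a bulk site at distance $k$ at rate $n^2s(k)/2$. The generator $n^2L_s+n^\theta L_a$ of [CZ] is exactly the case
$$s(k)=k^{-1-\alpha},\qquad q_n(k)=n^\theta k^{-1-\gamma}.\tag{2}$$

The process $\eta(t)$ starts from the uniform measure $\nu$ on $\{0,1\}^\Lambda$. Fix $T>0$. The fluctuation field is
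$$Y^n(f)=\frac1{\sqrt n}\sum_{x\in\Lambda}f(x/n)\,\xi_x,$$
and $Y^n_t(f)$ denotes its value at $\eta(t)$.

### The limit

Let $\mathcal S_{\rm Dir}$ be the space of $H\in C^\infty[0,1]$ whose derivatives of even order, including $H$ itself, vanish at $0$ and $1$. Let $\mathcal S\subset\mathcal S_{\rm Dir}$ be the subspace where all derivatives vanish at $0$ and $1$. For $\varepsilon\in(0,1)$ and $u\in[0,1]$, define functions on $[0,1]$ by
$$\iota_{\varepsilon,u}=\varepsilon^{-1}\mathbf 1_{[u,u+\varepsilon)}\quad(u<u_\varepsilon),\qquad \iota_{\varepsilon,u}=\varepsilon^{-1}\mathbf 1_{[u-\varepsilon,u)}\quad(u\ge u_\varepsilon).$$
In [CZ], $u_\varepsilon=1-\varepsilon$. Conventions vary, so we assume only that $\frac12\le u_\varepsilon\le1-\varepsilon$ when $\varepsilon\le\frac14$. It will not matter which endpoints the intervals contain. For a field $Y$ and a test function $H$, put
$$W^\varepsilon(Y)=\int_0^1Y(\iota_{\varepsilon,u})^2H'(u)\,du,\qquad \mathcal A^\varepsilon_t(Y)=-\int_0^tW^\varepsilon(Y_r)\,dr.$$

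A continuous $\mathcal S_{\rm Dir}'$-valued process $Y$ is a *stationary energy solution* of
$$\partial_tY=A\Delta Y+B\nabla Y^2+\sqrt D\,\nabla\dot{\mathcal W}\tag{3}$$
with Dirichlet boundary conditions if the following hold for every $H\in\mathcal S_{\rm Dir}$.

* **(E1)** The process is stationary, and $Y_t(H)$ is centred Gaussian with variance $\frac D{2A}\|H\|_2^2$. This defines $Y_t(f)$ for all $f\in L^2[0,1]$ by continuity.
* **(E2)** There is a constant $\kappa$, independent of $H$, such that for $0<\delta<\varepsilon<1$ and $0\le t_1<t_2\le T$,
$$\mathbb E\Big(\int_{t_1}^{t_2}\big[W^\varepsilon(Y_r)-W^\delta(Y_r)\big]dr\Big)^2\le\kappa\,(t_2-t_1)\,\varepsilon\,\|H'\|_2^2 .$$
Hence $\mathcal A_t(Y)=\lim_{\varepsilon\to0}\mathcal A_t^\varepsilon(Y)$ exists in $L^2$.
* **(E3)** The process $Y_t(H)-Y_0(H)-A\int_0^tY_r(H'')\,dr-B\mathcal A_t(Y)$ is a continuous martingale in the filtration of $Y$, with quadratic variation $Dt\|H'\|_2^2$.
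* **(E4)** The reversed process $(Y_{T-t})$ satisfies (E3) with $-B$ in place of $B$.

For $B=0$, conditions (E1) and (E3) define the stationary Ornstein–Uhlenbeck process with Dirichlet boundary conditions.

Chen and Zhao also use a second formulation. It imposes the same conditions for $H\in\mathcal S$ only, and adds
$$\lim_{\varepsilon\to0}\mathbb E\sup_{t\le T}\Big(\int_0^tY_r(\iota_{\varepsilon,u})\,dr\Big)^2=0,\qquad u\in\{0,1\}.\tag{4}$$
We verify both formulations directly and do not use their equivalence.

### Results

Since $Y^n$ has jumps, convergence is in the Skorokhod space $\mathbb D$ with a continuous limit, as in [CZ, Section 5].

**Theorem 1 (Chen–Zhao).** *Take the rates (2) with $\alpha>2$ and $0<\theta<\gamma\wedge2$. Put $D=\sum_{k\ge1}k^{1-\alpha}$ and $A=2D$. Then $Y^n$ converges in law in $\mathbb D([0,T];\mathcal S')$:*

1. *if $\theta<3/2$, to the stationary Ornstein–Uhlenbeck process with Dirichlet boundary conditions;*
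2. *if $\theta=3/2$, to the stationary energy solution of (3) with $B=\sum_{k\ge1}k^{-\gamma}$.*

We prove the following more general statement.

**Theorem 2.** *Suppose that $s(1)>0$, that $D:=\sum_kk^2s(k)<\infty$, and that*
$$\rho_n:=\frac1{n^2}\sum_{k\ge1}(k\wedge n)^2q_n(k)\to0,\qquad B_n:=\frac1{n^{3/2}}\sum_{k=1}^nk\,q_n(k)\to B<\infty.\tag{5}$$
*Then $Y^n$ converges in law in $\mathbb D([0,T];\mathcal S'_{\rm Dir})$ to the stationary energy solution of (3) with $A=2D$. The limit also satisfies (4).*

*Proof that Theorem 2 implies Theorem 1.* Choose $\beta\in(\theta,\gamma\wedge2)$, with $\beta<3/2$ if $\theta<3/2$. Then
$$\rho_n\le\sum_k(k/n)^\beta q_n(k)=n^{\theta-\beta}\sum_kk^{\beta-1-\gamma}\to0 .$$
If $\theta<3/2$, the same sum bounds $B_n$, because $kn^{-3/2}\le(k/n)^\beta$ for $k\le n$. So $B=0$. If $\theta=3/2$, then $\gamma>3/2$ and $B_n\to\sum_kk^{-\gamma}$. Finally, restriction from $\mathcal S'_{\rm Dir}$ to $\mathcal S'$ is continuous. ∎

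## 2. Earlier work and what is new

Energy solutions and the second-order Boltzmann–Gibbs principle are due to Gonçalves and Jara [GJ1], who treated long jumps on $\mathbb Z$ in [GJ2, GJ3]. Gonçalves, Perkowski and Simon [GPS] treated the nearest-neighbour model with reservoirs and proved uniqueness for (3). The symmetric model with long jumps and reservoirs is treated in [BGJS]. Cardoso and Gonçalves [CG] treat the complementary fractional regime by multiscale analysis.

The only earlier proof of Theorem 1 that I know is the one in [CZ]. It truncates the jumps, divides the pairs of sites into four regions, and runs several dyadic multiscale arguments based on a spectral gap bound. Both the replacement step and tightness are split into three ranges of $\theta$. The boundary estimates use test functions vanishing to all orders, so a further argument is needed to extend the martingale problem from $\mathcal S$ to $\mathcal S_{\rm Dir}$.

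The present proof differs in three ways.

1. Lemma 4 shows that $\sum_xv_x\xi_{x+i}\xi_{x+j}$, after integration in time, is $\frac12$-Hölder in the pair $(i,j)$. This holds even when the sites cross into the reservoirs. The same lemma therefore shortens long jumps and introduces block averages, with no boundary error.
2. The drift has an exact expression, (10), to which our estimates apply term by term. The only boundary condition used is $H(0)=H(1)=0$, so we work in $\mathcal S_{\rm Dir}$ from the start.
3. The approximation that identifies the limit also gives tightness.

Some of the ingredients are known. The integration by parts in Lemma 3 is standard, and Gonçalves, Jara and Simon [GJS] used it to remove the spectral gap from the multiscale argument. Replacement estimates based on orthogonality appear, for Gaussian models without boundary, in Gubinelli–Perkowski [GP] and Jara–Moreno Flores [JM]. Giving reservoir sites their mean value is a notational device in [GPS]. What is new is the resulting proof and the generality of Theorem 2.

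### Quoted results

Besides basic facts on weak convergence [B], we use four published results. Each is also quoted, in some form, in [CZ]. We use no lemma proved in [CZ] and no existing Boltzmann–Gibbs principle.

* **Kipnis–Varadhan inequality** [KLO, Lemma 2.4]. Consider a stationary irreducible finite Markov chain with generator $L$ and law $\nu$. If $\langle F,f\rangle_\nu^2\le K\langle f,-Lf\rangle_\nu$ for all $f$, then $\mathbb E\sup_{t'\le t}\big(\int_0^{t'}F(\eta(r))\,dr\big)^2\le24Kt$.
* **Martingale central limit theorem** [EK, Theorem 7.1.4]. Let $M^n$ be square-integrable martingales starting at $0$, with jumps bounded by constants tending to $0$. If $\langle M^n\rangle$ is continuous and $\langle M^n\rangle_t\to\sigma^2t$ in probability for each $t$, then $M^n$ converges in law to a Brownian motion with variance $\sigma^2t$.
* **Mitoma's criterion** [M]. Let $E$ be a nuclear Fréchet space, such as $\mathcal S_{\rm Dir}$. If $Y^n(H)$ is tight in $\mathbb D([0,T];\mathbb R)$ for each $H\in E$, then $Y^n$ is tight in $\mathbb D([0,T];E')$, and every subsequence has a further subsequence converging in law.
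* **Uniqueness** [GPS, Theorem 3.3 and Proposition 3.1]. Conditions (E1)–(E4) determine the law of $Y$. For $B=0$, (E1) and (E3) suffice.

The last result concerns only the limiting equation. It is what gives meaning to "the solution" in Theorem 1.

## 3. The basic estimate

From now on we assume the hypotheses of Theorem 2. The constant $C$ depends only on $s(1)$ and $T$.

We first check stationarity. Let $R(\eta,\zeta)$ denote the transition rates. A jump from $x$ to $y$ takes $\zeta$ to $\eta$ exactly when it takes $1-\eta$ to $1-\zeta$, and the two rates agree. Hence $R(\zeta,\eta)=R(1-\eta,1-\zeta)$. By (1), the total jump rates out of $\eta$ and out of $1-\eta$ differ by
$$\sum_kq_n(k)\sum_x(\xi_x-\xi_{x+k})=0.$$
It follows that $\nu$ is invariant, and that the reversed chain has the rates of $1-\eta(t)$. In particular,
$$(Y^n_{T-t})_{t\le T}\ \text{ and }\ (-Y^n_t)_{t\le T}\ \text{ have the same finite-dimensional laws.}\tag{6}$$
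The chain is irreducible because $s(1)>0$.

Write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. For a function $F(\eta)$ and a finitely supported real sequence $v$, put
$$N_t(F)^2=\mathbb E\sup_{t'\le t}\Big(\int_0^{t'}F(\eta(r))\,dr\Big)^2,\qquad |v|_n^2=\frac1n\sum_xv_x^2 .$$
Then $N_t$ is a seminorm and $N_t(F)\le t\|F\|_\nu$. Let $\nabla\xi_z=\xi_{z+1}-\xi_z$, which vanishes unless $0\le z<n$.

**Lemma 3.** *If each $G_z(\eta)$ depends on neither $\eta_z$ nor $\eta_{z+1}$, then*
$$N_t\Big(\sum_zG_z\nabla\xi_z\Big)^2\le\frac{Ct}{n^2}\sum_z\|G_z\|_\nu^2 .$$

*Proof.* For $0\le z<n$, write $f^z(\eta)=f(\eta^{z,z+1})$. The involution $\eta\mapsto\eta^{z,z+1}$ preserves $\nu$ and $G_z$, and changes the sign of $\nabla\xi_z$. This includes the boundary flips $z=0$ and $z=n-1$. Hence
$$\Big\langle\sum_zG_z\nabla\xi_z,f\Big\rangle_\nu^2=\frac14\Big(\sum_{z=0}^{n-1}\langle G_z\nabla\xi_z,f-f^z\rangle_\nu\Big)^2\le\frac14\Big(\sum_z\|G_z\|_\nu^2\Big)\sum_{z=0}^{n-1}\|f-f^z\|_\nu^2 .$$
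Each of these moves, when it changes $\eta$, has rate at least $n^2s(1)/2$. Therefore
$$\langle f,-Lf\rangle_\nu=\frac12\sum_{\eta\ne\zeta}\nu(\eta)R(\eta,\zeta)\big(f(\zeta)-f(\eta)\big)^2\ge\frac{n^2s(1)}4\sum_{z=0}^{n-1}\|f-f^z\|_\nu^2 .$$
Apply the Kipnis–Varadhan inequality. ∎

Taking the $G_z$ constant gives a bound for linear functions:
$$V(w):=-\sqrt n\sum_{z=0}^{n-1}w_z\nabla\xi_z\qquad\text{satisfies}\qquad N_t(V(w))^2\le Ct\,|w|_n^2 .\tag{7}$$
By summation by parts,
$$V(w)=Y^n(f)\qquad\text{whenever } n(w_x-w_{x-1})=f(x/n)\text{ for all }x\in\Lambda.\tag{8}$$

For quadratic functions, define
$$Q_{i,j}(v)=\sum_{x\in\mathbb Z}v_x\,\xi_{x+i}\,\xi_{x+j},\qquad i,j\in\mathbb Z.$$

**Lemma 4.** *If $i\ne j$ and $|i|,|j|\le\ell$, then*
$$N_t\big(Q_{i,j}(v)-Q_{0,1}(v)\big)^2\le Ct\,\frac\ell n\,|v|_n^2 .$$

*Proof.* We first move one index by $d$ steps without crossing the other. For $a<b$ and $d\ge1$, telescoping gives
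$$Q_{a,b+d}(v)-Q_{a,b}(v)=\sum_zG_z\nabla\xi_z,\qquad G_z=\sum_{x:\ b\le z-x<b+d}v_x\,\xi_{x+a}.$$
The function $G_z$ involves only sites strictly to the left of $z$. The $\xi_y$ are orthogonal in $L^2(\nu)$, and each $x$ occurs for $d$ values of $z$. So $\sum_z\|G_z\|_\nu^2\le d\sum_xv_x^2$, and Lemma 3 gives
$$N_t\big(Q_{a,b+d}(v)-Q_{a,b}(v)\big)^2\le Ct\,\frac dn\,|v|_n^2 .$$
The same bound holds for $Q_{a,b}(v)-Q_{a-d,b}(v)$. In that case $G_z=\sum_{x:\,a-d\le z-x<a}v_x\xi_{x+b}$ involves only sites strictly to the right of $z+1$.

By symmetry we may assume $i<j$. If $j\ge1$, use the moves $(0,1)\to(0,j)\to(i,j)$. If $j\le0$, use $(0,1)\to(i,1)\to(i,j)$. Each move keeps the indices in order and has length at most $2\ell$. ∎

## 4. The drift

Fix $H\in\mathcal S_{\rm Dir}$. Put $h_x=H(x/n)$ for $x\in\Lambda$ and $h_x=0$ otherwise, and let $g_x=n(h_{x+1}-h_x)$. Since $H(0)=H(1)=0$, the number $g_x$ is the average of $H'$ over $I_x=[\frac xn,\frac{x+1}n)$ when $0\le x<n$, and is zero otherwise. Hence
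$$\sum_xg_x=0,\qquad|g|_n\le\|H'\|_2,\qquad n|h_{x+k}-h_x|\le(k\wedge n)\|H'\|_\infty .\tag{9}$$

We compare both the nonlinear drift and $W^\varepsilon(Y^n)$ with $Q_{0,1}(g)$.

**Proposition 5.** $\ N_T\big(LY^n(H)-AY^n(H'')+B_nQ_{0,1}(g)\big)\to0$ *as* $n\to\infty$.

*Proof.* A jump from $x$ to $y$ changes $Y^n(H)$ by $(h_y-h_x)/\sqrt n$. Insert
$$\eta_x(1-\eta_y)=\tfrac14-\tfrac12(\xi_y-\xi_x)-\xi_x\xi_y$$
in (1), and group $(x,y)$ with $(y,x)$. The constant $\frac14$ contributes nothing, because $\sum_x(h_{x+k}-h_x)=0$. We obtain
$$LY^n(H)=-\frac1{\sqrt n}\sum_{x<y}(h_y-h_x)\Big\{\big[n^2c_{xy}s(y-x)+\tfrac12q_n(y-x)\big](\xi_y-\xi_x)+q_n(y-x)\,\xi_x\xi_y\Big\}.$$
In the linear part write $\xi_y-\xi_x=\sum_{x\le z<y}\nabla\xi_z$. In the quadratic part write $h_{x+k}-h_x=\frac1n\sum_{i=0}^{k-1}g_{x+i}$, and note that $\xi_x\xi_{x+k}=0$ for $k>n$. This gives the exact formula
$$LY^n(H)=V(w)-\frac1{n^{3/2}}\sum_{k=1}^nq_n(k)\sum_{i=0}^{k-1}Q_{-i,\,k-i}(g),\tag{10}$$
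where
$$w_z=\sum_{k\ge1}\ \sum_{x=z-k+1}^{z}\Big[c_{x,x+k}\,s(k)+\frac{q_n(k)}{2n^2}\Big]\,n(h_{x+k}-h_x).$$

*The quadratic part.* Replacing every $Q_{-i,k-i}(g)$ by $Q_{0,1}(g)$ turns the quadratic part of (10) into $-B_nQ_{0,1}(g)$. By Lemma 4 with $\ell=k$, the error in $N_T$ is at most
$$\frac{C\|H'\|_2}{n^{3/2}}\sum_{k=1}^nk\,q_n(k)\sqrt{k/n}\ \le\ C\|H'\|_2\,\rho_n\ \to\ 0 .$$

*The linear part.* The inner sum defining $w_z$ has at most $k\wedge n$ nonzero terms. Indeed, a nonzero term needs $x$ or $x+k$ in $\Lambda$, and the pairs $\{x,x+k\}$ in that sum are disjoint. By (9), the terms containing $q_n$ therefore total at most $\rho_n\|H'\|_\infty$ in absolute value. Those containing $s(k)$ total at most $2k^2s(k)\|H'\|_\infty$.

For fixed $k$ and $z=\lfloor nu\rfloor$ with $0<u<1$, the terms containing $s(k)$ have total converging to $2k^2s(k)H'(u)$. By dominated convergence in $k$,
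$$w_{\lfloor nu\rfloor}\to AH'(u)\quad\text{boundedly on }(0,1).$$
On the other hand, (8) gives $Y^n(H'')=V(\tilde w)$ with $\tilde w_z=H'(0)+\frac1n\sum_{x=1}^zH''(x/n)$, and $\tilde w_{\lfloor nu\rfloor}\to H'(u)$ boundedly. Thus
$$|w-A\tilde w|_n^2=\int_0^1\big(w_{\lfloor nu\rfloor}-A\tilde w_{\lfloor nu\rfloor}\big)^2du\to0,$$
and (7) yields $N_T\big(V(w)-AY^n(H'')\big)\to0$. ∎

The fourth moment bound for sums of independent signs gives $\|Y^n(f)^2\|_\nu\le\sup|f|^2$. Consequently
$$\|W^\varepsilon(Y^n)\|_\nu\le\varepsilon^{-2}\|H'\|_2 .\tag{11}$$

**Proposition 6.** *For $\varepsilon\in(0,1)$ and $t\le T$,*
$$\limsup_{n\to\infty}N_t\big(W^\varepsilon(Y^n)-Q_{0,1}(g)\big)^2\le Ct\,\varepsilon\,\|H'\|_2^2 .$$

*Proof.* If $\varepsilon>\frac14$, then (11) gives $N_t\big(W^\varepsilon(Y^n)-W^{1/4}(Y^n)\big)^2\le Ct^2\|H'\|_2^2$. So we may assume $\varepsilon\le\frac14$.

Let $\ell=\lfloor\varepsilon n\rfloor$, $U^+=[0,u_\varepsilon)$ and $U^-=[u_\varepsilon,1)$. For large $n$, define
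$$g_x^\pm=n\int_{I_x\cap U^\pm}H'(u)\,du,\qquad Z_x^\pm=\sqrt{\frac n{\ell(\ell-1)}}\ \sum_{i=1}^\ell\xi_{x\pm i}.$$
Then $g=g^++g^-$ and $|g^\pm|_n\le\|H'\|_2$.

Let $u\in I_x\cap U^\pm$. The sums defining $Y^n(\iota_{\varepsilon,u})$ and $Z_x^\pm$ differ in $O(1)$ sites, and their prefactors differ by $O_\varepsilon(n^{-3/2})$. Hence $|Y^n(\iota_{\varepsilon,u})-Z_x^\pm|=O_\varepsilon(n^{-1/2})$, uniformly in $u$ and $\eta$. Since $\|Z_x^\pm\|_\nu=O_\varepsilon(1)$, their squares differ by $O_\varepsilon(n^{-1/2})$ in $L^2(\nu)$. Up to an error that vanishes in $L^2(\nu)$, and hence in $N_t$, the function $W^\varepsilon(Y^n)$ therefore equals
$$\sum_\pm\frac1n\sum_xg^\pm_x\,(Z_x^\pm)^2=\sum_\pm\frac1{\ell(\ell-1)}\sum_{i,j=1}^\ell Q_{\pm i,\pm j}(g^\pm).$$

If $g^\pm_x\ne0$, the sites $x\pm1,\dots,x\pm\ell$ lie in $\Lambda$, where $\xi^2=\frac14$. So the terms with $i=j$ add up to $\frac1{4(\ell-1)}\sum_xg_x=0$. For each sign, what remains is the average of the $\ell(\ell-1)$ terms with $i\ne j$. By Lemma 4, each of these is within $C\sqrt{t\varepsilon}\,\|H'\|_2$ of $Q_{0,1}(g^\pm)$ in the seminorm $N_t$, and hence so is their average. Add the two signs. ∎

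## 5. Proof of Theorem 2

Fix $H\in\mathcal S_{\rm Dir}$, and let $M^n$ be the Dynkin martingale of $Y^n(H)$. Propositions 5 and 6 give
$$Y^n_t(H)=Y^n_0(H)+A\int_0^tY^n_r(H'')\,dr+B_n\mathcal A^\varepsilon_t(Y^n)+M^n_t+\mathcal R^{n,\varepsilon}_t,\tag{12}$$
where
$$\limsup_{n\to\infty}\ \mathbb E\sup_{t\le T}\big(\mathcal R_t^{n,\varepsilon}\big)^2\le CB^2\varepsilon\,\|H'\|_2^2 .\tag{13}$$

### Step 1. The martingale

The jumps of $M^n$ are at most $2\|H\|_\infty/\sqrt n$. Its bracket is $\langle M^n\rangle_t=\int_0^t\Gamma_n(\eta(r))\,dr$, where
$$\Gamma_n=\sum_ks(k)\,\Gamma_{n,k}+\frac1n\sum_kq_n(k)\sum_x\eta_x(1-\eta_{x+k})(h_{x+k}-h_x)^2,$$
$$\Gamma_{n,k}=n\sum_xc_{x,x+k}\big(\tfrac12-2\xi_x\xi_{x+k}\big)(h_{x+k}-h_x)^2 .$$
For each $k$, at most $2n$ values of $x$ contribute. By (9), the part containing $q_n$ is at most $2\rho_n\|H'\|_\infty^2$, and $0\le\Gamma_{n,k}\le4k^2\|H'\|_\infty^2$.

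For fixed $k$, the mean of $\Gamma_{n,k}$ tends to $k^2\|H'\|_2^2$. Its variance is $O(1/n)$, because the products $\xi_x\xi_{x+k}$ are orthogonal. Dominated convergence in $k$ gives $\Gamma_n\to D\|H'\|_2^2$ in $L^2(\nu)$. Thus $M^n_T$ is bounded in $L^2$, and $M^n$ converges in law to a Brownian motion with variance $Dt\|H'\|_2^2$.

### Step 2. Tightness

Let $\omega_\delta$ denote the modulus of continuity on $[0,T]$, and fix $\varepsilon$. The two drift terms in (12) together are the time integral of
$$F_n=AY^n(H'')-B_nW^\varepsilon(Y^n),$$
which is bounded in $L^2(\nu)$ by (11). By Cauchy–Schwarz, this integral satisfies $\mathbb E\,\omega_\delta^2\le\delta T\|F_n\|_\nu^2$. The martingale has a continuous limit. Hence (13) gives, for every $\lambda>0$,
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P\big(\omega_\delta(Y^n(H))>\lambda\big)\le CB^2\varepsilon\,\|H'\|_2^2/\lambda^2 .$$
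The left side does not depend on $\varepsilon$, so it is zero. Since $Y_0^n(H)$ is bounded in $L^2$, the sequence $Y^n(H)$ is tight and its limit points are continuous [B, Section 13]. By Mitoma's criterion, the same is true of $Y^n$.

### Step 3. Passing to the limit

Let $Y^n\Rightarrow Y$ along a subsequence. The process $Y$ is stationary. The central limit theorem gives (E1), since $D/(2A)=\frac14$. For the fixed $H$, pass to a further subsequence along which $(Y^n,M^n)\Rightarrow(Y,M)$.

We claim that $\mathcal A^\varepsilon(Y^n)\Rightarrow\mathcal A^\varepsilon(Y)$ in $C[0,T]$, jointly with $(Y^n,M^n)$ and for finitely many $\varepsilon$ at once. Let $\Pi_m$ be the orthogonal projection of $L^2[0,1]$ onto the span of $\sin(\pi u),\dots,\sin(m\pi u)$. These functions belong to $\mathcal S_{\rm Dir}$. If $f=\iota_{\varepsilon,u}$ is replaced by $\Pi_mf$, then $\mathcal A^\varepsilon$ becomes the time integral of a polynomial in $m$ coordinates of the field, which is a continuous functional of the path.

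To bound the error of this replacement, use Cauchy–Schwarz and Riemann sums:
$$\mathbb E\big|Y^n_r(f)^2-Y^n_r(\Pi_mf)^2\big|\le\|Y^n(f-\Pi_mf)\|_\nu\,\|Y^n(f+\Pi_mf)\|_\nu\ \xrightarrow[n\to\infty]{}\ \tfrac14\|f-\Pi_mf\|_2\,\|f+\Pi_mf\|_2 .$$
For fixed $m$, this convergence is bounded in $u$. The limit also bounds the corresponding error for $Y$. It is at most $1/\varepsilon$ and tends to $0$ as $m\to\infty$. Integrating in $u$ and $r$ and applying [B, Theorem 3.2] proves the claim.

By Fatou's lemma for convergence in law, our second moment bounds now pass to the limit.

### Step 4. Identification

**Condition (E2).** Apply Proposition 6 with $t=t_2-t_1$, once for $\varepsilon$ and once for $\delta$. Stationarity, the triangle inequality and Step 3 give (E2).

**Condition (E3).** By (12), (13) and Step 3,
$$\mathbb E\sup_{t\le T}\Big(Y_t(H)-Y_0(H)-A\int_0^tY_r(H'')\,dr-B\mathcal A^\varepsilon_t(Y)-M_t\Big)^2\le CB^2\varepsilon\,\|H'\|_2^2 .$$
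Letting $\varepsilon\to0$ identifies the process in (E3) with $M$. In particular, $M$ is adapted to the completed filtration of $Y$. By Step 1, it is continuous and has quadratic variation $Dt\|H'\|_2^2$.

Let $t_1<t_2$, and let $\Phi(Y)$ be a bounded continuous function of finitely many values $Y_r(G)$ with $r\le t_1$ and $G\in\mathcal S_{\rm Dir}$. Then $\mathbb E\big[(M^n_{t_2}-M^n_{t_1})\Phi(Y^n)\big]=0$. This identity passes to the limit because $M^n$ is bounded in $L^2$. So $M$ is a martingale in the filtration of $Y$.

**Condition (E4).** By (6), the process $(Y_{T-t})$ has the law of $-Y$. Since $\mathcal A(-Y)=\mathcal A(Y)$, multiplying the martingale in (E3) by $-1$ shows that $-Y$ satisfies (E3) with $-B$ in place of $B$.

Every limit point is therefore a stationary energy solution. By uniqueness, the whole sequence converges.

### Step 5. The boundary condition

Let $\varepsilon\le\frac14$ and $u\in\{0,1\}$. By (8), $Y^n(\iota_{\varepsilon,u})=V(w)$, where for $0\le z<n$
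$$w_z=-\frac1n\sum_{x=z+1}^{n-1}\iota_{\varepsilon,0}(x/n)\quad\text{if }u=0,\qquad w_z=\frac1n\sum_{x=1}^{z}\iota_{\varepsilon,1}(x/n)\quad\text{if }u=1.$$
In both cases $|w_z|\le1$, and at most $\varepsilon n$ entries are nonzero. So (7) gives $N_T\big(Y^n(\iota_{\varepsilon,u})\big)^2\le C\varepsilon$. This bound passes to $Y$ by the same approximation with $\Pi_m$ as in Step 3, and (4) follows.

This completes the proof of Theorem 2, and with it that of Theorem 1. ∎
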